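\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bbr}{\mathbb{R}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbs}{\mathbb{S}^{N-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}

\begin{document}

\title[Caffarelli-Kohn-Nirenberg equation]{Chaotic singularities of the Caffarelli-Kohn-Nirenberg equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study positive solutions, of arbitrary energy, to the Euler-Lagrange equation of the Caffarelli-Kohn-Nirenberg (CKN) inequality,
\[
-\mathrm{div}(|x|^{-2a}\nabla u)=|x|^{-b(p+1)}u^p\quad\text{in }\bbr^N\setminus\{0\},\qquad N\geq3.
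\]
In the symmetry breaking region $a<b<b_{FS}(a)$, where $b_{FS}$ is the Felli-Schneider curve, we prove the following.
\begin{enumerate}
\item[$(1)$] At every point of this region, each bi-infinite word in two letters is realized by an exact solution, which is a tower of infinitely many non-radial bubbles. Dilations act on the positive solutions with positive topological entropy, and an isolated singularity need not be asymptotically periodic in $\log|x|$, even up to rotations.
\item[$(2)$] Conversely, a positive solution with one sufficiently thin neck is a single bubble or a bi-infinite tower of bubbles.
\item[$(3)$] Just below the Felli-Schneider curve, the axially symmetric towers with a given small Pohozaev invariant correspond bijectively to the words in three letters. Above the curve there is only one letter.
\end{enumerate}
Outside a discrete set of parameters, the same chaos occurs for the Yamabe equation with a strongly repulsive Hardy potential and for the critical H\'enon equation with weight $|x|^\alpha$, $\alpha>2$. No uniqueness or nondegeneracy of the extremal functions is assumed.

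\vspace{3mm}\noindent{\bf Keywords:} Caffarelli-Kohn-Nirenberg inequality; Symmetry breaking; Profile decomposition; Isolated singularity; Topological entropy.

\vspace{3mm}\noindent{\bf AMS} Subject Classification 2020: 35B09; 35B33; 35B40; 35J61; 37B40.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the set of all positive classical solutions of
\begin{equation}\label{ckn}
-\mathrm{div}(|x|^{-2a}\nabla u)=|x|^{-b(p+1)}u^p\quad\text{in }\bbr^N\setminus\{0\},
\end{equation}
where
\[
N\geq3,\qquad \gamma:=\frac{N-2}{2}-a>0,\qquad -\gamma<b<a+1,\qquad p=\frac{N}{\gamma+b}-1>1.
\]
For $a\leq b$, this is the Euler-Lagrange equation of the CKN inequality \cite{CKN}
\[
\bigg(\int_{\bbr^N}|x|^{-b(p+1)}|u|^{p+1}dx\bigg)^{\frac{2}{p+1}}\leq C_{a,b,N}\int_{\bbr^N}|x|^{-2a}|\nabla u|^2dx.
\]
We have $p<\frac{N+2}{N-2}$ exactly when $a<b$. For $a=b$, the function $U=|x|^{-a}u$ solves
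\begin{equation}\label{hardy}
\Delta U+\frac{c}{|x|^2}U+U^{\frac{N+2}{N-2}}=0,\qquad c=\frac{(N-2)^2}{4}-\gamma^2.
\end{equation}
For $a=0>b$, \eqref{ckn} is the critical H\'enon equation
\begin{equation}\label{henon}
-\Delta u=|x|^\alpha u^{\frac{N+2+2\alpha}{N-2}},\qquad \alpha=-b(p+1)>0.
\end{equation}
Writing $u(x)=|x|^{-\gamma}v(t,\theta)$ with $t=-\log|x|$ and $\theta=x/|x|$, we turn \eqref{ckn} into
\begin{equation}\label{cyl}
-\partial_t^2v-\Delta_\theta v+\gamma^2v=v^p\quad\text{in }\cC=\bbr\times\bbs .
\end{equation}
Dilations of $u$ become translations in $t$, and the origin becomes the end $t=+\infty$. The Pohozaev invariant of a solution,
\begin{equation}\label{ham}
H[v]=\int_{\bbs}\Big(\frac12|\partial_tv|^2-\frac12|\nabla_\theta v|^2-\frac{\gamma^2}{2}v^2+\frac{|v|^{p+1}}{p+1}\Big)d\theta,
\end{equation}
does not depend on $t$. Here $d\theta$ has total mass one.

\vskip0.2in

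By a \emph{bubble} we mean a positive solution of \eqref{cyl} which is even in $t$ and tends to zero as $|t|\to\infty$. For $a\le b$, the translates of bubbles are the positive solutions of finite energy. There is exactly one radial bubble,
\[
\Psi(t)=\Big(\frac{(p+1)\gamma^2}{2}\Big)^{\frac1{p-1}}\Big(\cosh\frac{(p-1)\gamma t}{2}\Big)^{-\frac{2}{p-1}}.
\]
Put
\[
\Theta=\frac{(p-1)(p+3)}{4}\gamma^2,\qquad \mu_k=k(k+N-2),\qquad b_{FS}(a)=\frac{N\gamma}{2\sqrt{\gamma^2+N-1}}-\gamma .
\]
Then $b<b_{FS}(a)$ is equivalent to $\Theta>\mu_1$. For $a<b<b_{FS}(a)$, which forces $a<0$, the extremal functions are not radial \cite{CW,FS}, but they are axially symmetric \cite{LW}. On the other side of the curve, by \cite{CC,DEL},
\begin{equation}\label{del}
\Psi\text{ is the only bubble if }a<b\text{ and }\Theta\leq\mu_1.
\end{equation}
In the symmetric region, Wei and Wu \cite{WW} showed that a nonnegative approximate solution of bounded energy is close to a finite sum of translates of $\Psi$, and they found the sharp rate. This extends \cite{Struwe,FG,DSW}. On the curve itself $\Psi$ is degenerate; see \cite{FP}. In \cite{WW} the residual of the equation controls the interaction between the bubbles, so a finite tower of widely separated bubbles is never an exact solution. In an infinite tower, however, the interactions can balance. This leads to solutions of infinite energy, which have non-removable singularities.

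\vskip0.2in

For $a=b=0$, Caffarelli, Gidas and Spruck \cite{CGS} proved that all such solutions are radial and periodic in $t$. These Fowler solutions also describe every non-removable isolated singularity; see \cite{CGS,KMPS}. Periodicity has since been established for other conformally invariant equations, for instance in \cite{FK,JLX26,ADKRWY}. For equations with power weights and potentials, Gidas and Spruck \cite{GS} and Bidaut-V\'eron and V\'eron \cite{BV} studied convergence to homogeneous solutions. That analysis uses a Lyapunov function which, at the exponent in \eqref{ckn}, degenerates into the conserved quantity \eqref{ham}.

V\'eron asked whether all positive solutions of \eqref{hardy} are radial when $c\ne0$. Jin, Li and Xu \cite{JLX} proved this for $c>0$ and found non-radial homogeneous solutions for $c<-\frac{N-2}{4}$. Musso and Wei \cite{MW} constructed non-radial solutions of finite energy for $c<0$ and $N\geq5$. Non-radial bubbles for \eqref{henon} were found in \cite{GGN}, and by Le \cite{Le} for every $\alpha>2$. All these examples are compatible with a weaker form of the Caffarelli-Gidas-Spruck theorem, in which every singularity is asymptotically periodic up to a rotation. We show that this weaker statement fails in the whole region $a<b<b_{FS}(a)$, and that the singular solutions there are as complicated as a Bernoulli shift.

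\vskip0.2in

Every bubble $V$ satisfies $e^{\gamma|t|}V\to A(V)$ as $|t|\to\infty$, for a constant $A(V)>0$.

\begin{definition}
A positive solution $v$ of \eqref{cyl} with $H[v]=-\eta<0$ is an \emph{$\ve$-chain} with centers $t_j$ and bubbles $V_j$, $j\in\bbz$, if
\[
\Big|v-\sum_{j\in\bbz}V_j(\cdot-t_j)\Big|\leq\ve\sum_{j\in\bbz}V_j(\cdot-t_j)\quad\text{in }\cC
\]
and
\[
\Big|t_{j+1}-t_j-\frac1\gamma\log\frac{2\gamma^2A(V_j)A(V_{j+1})}{\eta}\Big|\leq\ve\quad\text{for all }j.
\]
\end{definition}

For small $\ve$ and $\eta$, the chains below satisfy $\sqrt\eta\,|x|^{-\gamma}\lesssim u\lesssim|x|^{-\gamma}$. Sets of singular solutions carry the topology of locally uniform convergence, and \emph{axial} means depending only on $(t,\theta_N)$. Our main result is the following.

\begin{theorem}\label{thm1}
Assume that either
\begin{enumerate}
\item[$(A)$] $a<b<b_{FS}(a)$, or
\item[$(B)$] $\Theta>\mu_2$ and $\Theta\neq\mu_k$ for every even $k$, with any $p>1$.
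\end{enumerate}
Then there are disjoint, nonempty, compact sets $K_0,K_1$ of axial bubbles with the following property. For every small $\ve>0$ there is $\eta_0>0$ such that, for $0<\eta<\eta_0$:
\begin{enumerate}
\item[$(1)$] For every $\sigma\in\{0,1\}^{\bbz}$, \eqref{cyl} has a positive axial solution $v_\sigma$ with $H[v_\sigma]=-\eta$ which is an $\ve$-chain with $V_j\in K_{\sigma_j}$ for all $j$. If $\sigma$ is periodic, so is $v_\sigma$.
\item[$(2)$] If $(\sigma_j)_{j\geq0}$ is not eventually periodic, there are no $T>0$ and $Q\in O(N)$ such that $\sup_\theta|v_\sigma(t+T,\theta)-v_\sigma(t,Q\theta)|\to0$ as $t\to+\infty$.
\item[$(3)$] There is a compact, translation invariant set of positive solutions with $H=-\eta$ on which the translation flow has topological entropy at least $\frac{\gamma\log2}{|\log\eta|+C}$.
\end{enumerate}
\end{theorem}

\begin{remark}
In case $(A)$, the bubbles in $K_1$ are largest at the north pole, and $K_0$ is the mirror image of $K_1$. Thus the direction in which symmetry breaks can be chosen freely at each scale. Case $(B)$ covers \eqref{hardy} for $c<-\frac{(N+1)(N-2)^2}{4(N-1)}$ outside a discrete set, and \eqref{henon} for $\alpha>2$, $\alpha\neq6,10,14,\dots$.
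\end{remark}

The second result is a profile decomposition with no bound on the energy. It shows that a thin neck can only come from a bubble or a chain.

\begin{theorem}\label{thm2}
Let $a<b<a+1$. For every $\ve>0$ there is $\delta>0$ such that every positive solution of \eqref{cyl} with $\inf v<\delta$ is a translate of a bubble or an $\ve$-chain.
\end{theorem}

Near the Felli-Schneider curve, the two descriptions combine into a classification. Let $\mathcal{T}_{\eta,\delta}$ be the set of positive axial solutions with $H[v]=-\eta$ and $\inf v<\delta$.

\begin{theorem}\label{thm3}
For each $p\in(1,\frac{N+2}{N-2})$ there is $\ve_p>0$ such that the following holds. Let $m=1$ if $\Theta<\mu_1$, and $m=3$ if $\mu_1<\Theta<\mu_1+\ve_p$. Then there are exactly $m$ axial bubbles. If $\delta$ and then $\eta$ are small enough, reading off the bubbles of a chain is a bijection from $\mathcal{T}_{\eta,\delta}$ modulo translations onto $\{1,\dots,m\}^\bbz$ modulo shifts. The set $\mathcal{T}_{\eta,\delta}$ is compact, and the translation flow on it has topological entropy
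\[
\frac{\gamma\log m}{|\log\eta|+O(1)}\qquad\text{as }\eta\to0.
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm3} shows that, for axial solutions with thin necks, chaos begins exactly at the Felli-Schneider curve. Three questions are not settled here. We do not treat the line $a=b$ for $\mu_1<\Theta\leq\mu_2$ or at the values excluded in $(B)$. We do not classify solutions without thin necks. Nor do we decide whether the extremal function is unique below the curve, a question recorded in \cite{WW}.
\end{remark}

The mechanism has a finite dimensional model. Turaev and Shilnikov \cite{TS} showed that several transverse homoclinic orbits of a Hamiltonian saddle can generate symbolic dynamics on nearby energy levels; see also \cite{BR}. For equations with periodic coefficients, multibump solutions were constructed in \cite{Ang,CZR,Sere}, and Ackermann \cite{Ack} replaced nondegeneracy by a nonzero local degree. We use this last idea. Two things have to be supplied for \eqref{cyl}. First, the non-radial bubbles are not explicit and are not known to be isolated, so their degree must be computed globally. We do this by a homotopy of angularly monotone solutions which goes around the bifurcation point. For \eqref{henon}, a monotonicity class with the symmetry of case $(B)$ was used by Le \cite{Le} to prove existence by minimization. Second, the equation is autonomous, so the positions of the bubbles are unknowns. We determine them by prescribing the Pohozaev invariant in each neck.

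\vskip0.12in

\noindent{\bf\large Notations.} We write $f\lesssim g$ if $f\leq Cg$, and $f\sim g$ if $f\lesssim g\lesssim f$. Constants never depend on the word, on the index $j$ or on $\eta$. The spherical mean of $v$ is $\bar v(t)$, translations act on $t$ only, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\cC)$.

\section{Preliminaries}
For the homotopy we need the more general equation
\begin{equation}\label{gen}
\cL_\lambda v:=-\partial_t^2v-\lambda\Delta_\theta v+\gamma^2v=hv^p,\qquad h=1+\kappa\xi(\theta).
\end{equation}
Here $\lambda\geq\frac12$, $0\leq\kappa\leq\frac12$, and $\xi$ is a fixed smooth function with $|\xi|\leq1$. Bubbles of \eqref{gen} are defined as before. So is the conserved quantity $H$, with the factors $\lambda$ and $h$ inserted in the second and fourth terms of \eqref{ham}.

Fix $\gamma_-<\gamma<\gamma_+$ with $\gamma_+<\min\{p\gamma_-,\sqrt{\gamma^2+1}\}$. Let $X$ and $Y$ be the Banach spaces of continuous functions on $\cC$ with norms
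\[
\|v\|_X=\sup e^{\gamma|t|}|v|,\qquad \|f\|_Y=\sup e^{\gamma_+|t|}|f|.
\]
We shall repeatedly use the following fact:
\begin{equation}\label{dom}
|f_n|\lesssim e^{-p\gamma_-|t|}\ \text{ and }\ f_n\to0\text{ locally uniformly}\quad\Longrightarrow\quad\|f_n\|_Y\to0.
\end{equation}
For bounded $f$, let $G_\lambda f$ be the unique bounded solution of $\cL_\lambda v=f$, and let $G=G_1$. For $f\in Y$ put
\[
A^\pm(f)=\frac1{2\gamma}\int_\cC e^{\pm\gamma t}f,\qquad R^\pm f=G_\lambda f-A^\pm(f)e^{\mp\gamma t}.
\]

\begin{lemma}\label{green}
Locally uniformly in $\lambda$,
\begin{equation}\label{rem}
|R^\pm f|+|\nabla R^\pm f|\lesssim\|f\|_Ye^{-\gamma_+|t|}\quad\text{for }\pm t\geq0.
\end{equation}
The map $(\lambda,f)\mapsto G_\lambda f\in X$ is continuous and sends bounded sets to relatively compact sets.
\end{lemma}
\begin{proof}
The spherical mean of $G_\lambda f$ is $\frac1{2\gamma}\int e^{-\gamma|t-s|}\bar f(s)ds$. Hence the mean of $R^+f$ is
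\[
-\frac1\gamma\int_t^\infty\sinh(\gamma(s-t))\bar f(s)ds=O(\|f\|_Ye^{-\gamma_+t}).
\]
The mean-free part of $R^+f$ is $\int(2B)^{-1}e^{-B|t-s|}(f-\bar f)(s)ds$, where $B=\sqrt{\gamma^2-\lambda\Delta_\theta}$. On mean-free functions $B\geq\sqrt{\gamma^2+1}>\gamma_+$, so this part is $O(\|f\|_Ye^{-\gamma_+|t|})$ in $L^2(\bbs)$. Since $\cL_\lambda R^+f=f$, local elliptic estimates give \eqref{rem}. The case of $R^-$ is symmetric. Compactness follows from \eqref{rem} and the Arzel\`a-Ascoli theorem. Continuity follows from compactness and the uniqueness of bounded solutions.
\end{proof}

Suppose that a bounded nonnegative solution of \eqref{gen} is monotone in $t$ near one end. It then converges there, with its derivatives, to a solution $\omega(\theta)$, and $H=-(\frac12-\frac1{p+1})\int h\omega^{p+1}d\theta$. Therefore
\begin{equation}\label{mono}
\text{if $H=0$, such a solution tends to zero at that end.}
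\end{equation}
The next lemma is proved by the method of moving planes \cite{GNN}, as in \cite{CW}.

\begin{lemma}\label{planes}
Let $v$ be a bounded positive solution of \eqref{gen} which tends to zero at one end of $\cC$. Then $v$ is a translate of a bubble. Every bubble satisfies $\partial_tV<0$ for $t>0$.
\end{lemma}
\begin{proof}
We may assume that $v\to0$ as $t\to+\infty$. Then $H=0$. For $t\geq s$ let $z_s(t,\theta)=v(2s-t,\theta)-v(t,\theta)$. If $z_s$ takes a negative value, it has a negative minimum, and at the minimum point the equation gives $phv^{p-1}\geq\gamma^2$. All such points therefore lie in a fixed set $\{t\leq R\}$. In particular $z_s\geq0$ for $s\geq R$.

Let $s_0$ be the infimum of those $s$ for which $z_{s'}\geq0$ for all $s'\geq s$. Then $\partial_tv\leq0$ for $t>s_0$, so $s_0>-\infty$ by \eqref{mono}. Take negative minimum points of $z_{s_n}$ for some $s_n\uparrow s_0$. They accumulate at a point where the nonnegative function $z_{s_0}$ and its gradient both vanish. By the strong maximum principle and the Hopf lemma, $z_{s_0}\equiv0$. For $s>s_0$ we have $z_s\not\equiv0$, since otherwise $v$ would be periodic. The Hopf lemma then gives $\partial_tv(s,\cdot)<0$.
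\end{proof}

\begin{lemma}\label{compact}
Let $V_n$ be uniformly bounded bubbles of \eqref{gen} with parameters $(\lambda_n,\kappa_n)\to(\lambda,\kappa)$. Then a subsequence converges in $X$ to a bubble with parameters $(\lambda,\kappa)$.
\end{lemma}
\begin{proof}
The maximum of $V_n$ is attained at $t=0$, and there $V_n^{p-1}\geq\gamma^2/2$. So a subsequence converges in $C^2_{loc}$ to a positive solution $V$ which is even, is nonincreasing in $|t|$, and has $H=0$. By \eqref{mono}, $V$ is a bubble. By monotonicity there is $R$ such that $2V_n^{p-1}\leq\gamma^2-\gamma_-^2$ for $|t|\geq R$ and large $n$. The maximum principle gives $V_n\lesssim e^{-\gamma_-|t|}$. Now apply \eqref{dom} and Lemma~\ref{green} to $V_n=G_{\lambda_n}(h_nV_n^p)$.
\end{proof}

In particular, every bubble belongs to $X$ and $A(V)=A^\pm(hV^p)>0$. By \eqref{rem}, $V\sim e^{-\gamma|t|}$ uniformly on compact sets of bubbles.

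\vskip0.12in

Next we cut a function into pieces. Fix a smooth nondecreasing function $\chi$ which equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Given centers $(t_j)_{j\in\bbz}$ with large gaps and a bounded continuous $v\geq0$, set
\begin{equation}\label{pieces}
\begin{gathered}
d_j=t_{j+1}-t_j,\qquad m_j=\tfrac12(t_j+t_{j+1}),\\
f_j(t,\theta)=\big(\chi(t+\tfrac12d_{j-1})-\chi(t-\tfrac12d_j)\big)\,v(t+t_j,\theta)^p .
\end{gathered}
\end{equation}
Then $v^p=\sum_jf_j(\cdot-t_j)$, and so
\begin{equation}\label{tilde}
\tilde v:=G(v^p)=\sum_{j\in\bbz}(Gf_j)(\cdot-t_j).
\end{equation}
For a function which is not a solution, $H[\,\cdot\,](t)$ denotes the integral \eqref{ham} at height $t$.

\begin{lemma}\label{neck}
If $\|f_j\|_Y\lesssim1$ and $d_j\geq L$ for all $j$, then, uniformly as $L\to\infty$,
\[
e^{\gamma d_j}H[\tilde v](m_j)=-2\gamma^2A^+(f_j)A^-(f_{j+1})+o(1).
\]
\end{lemma}
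\begin{proof}
Write $A=A^+(f_j)$ and $B=A^-(f_{j+1})$. By \eqref{tilde},
\begin{equation}\label{jet}
e^{\gamma d_j/2}\tilde v(m_j+s,\theta)=Ae^{-\gamma s}+Be^{\gamma s}+r_j(s,\theta),
\end{equation}
where
\begin{equation}\label{rj}
\begin{aligned}
e^{-\gamma d_j/2}r_j={}&(R^+f_j)(\cdot+\tfrac12d_j)+(R^-f_{j+1})(\cdot-\tfrac12d_j)\\
&+\sum_{i\neq j,j+1}(Gf_i)(\cdot+m_j-t_i).
\end{aligned}
\end{equation}
By Lemma~\ref{green}, $|r_j|+|\nabla r_j|=o(1)$ at $s=0$. The quadratic terms of $e^{\gamma d_j}H$ therefore give $\frac{\gamma^2}{2}((B-A)^2-(A+B)^2)+o(1)$. The last term is $O(e^{-(p-1)\gamma d_j/2})$.
\end{proof}

\section{Profile decompositions of solutions with infinite energy}
Throughout this section $a<b$.

\begin{lemma}\label{apriori}
Every positive solution of \eqref{cyl} satisfies $v\lesssim1$ and $|\nabla v|\lesssim v$. Hence $v\sim\bar v$ and $|H[v]|\lesssim\inf v^2$. Moreover, there is $\delta_0>0$ such that, whenever $\bar v(t)\leq\delta_0$,
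\begin{enumerate}
\item[$(1)$] $\bar v''(t)\geq\gamma_-^2\bar v(t)$;
\item[$(2)$] $H[v]\leq-\frac{\gamma^2}{4}\bar v(t)^2$ if $\bar v'(t)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If there were no uniform bound, the doubling lemma of \cite{PQS} and a rescaling would give a positive solution of $-\Delta w=w^p$ in $\bbr^N$. There is none for $1<p<\frac{N+2}{N-2}$, by \cite{GS}. Thus $v$ solves a linear equation with uniformly bounded coefficients. The Harnack inequality and gradient estimates give $|\nabla v|\lesssim v$. Averaging \eqref{cyl} over the sphere gives $(1)$.

For $(2)$, take solutions with $\bar v_n(0)\to0$ and $\bar v_n'(0)=0$. A subsequence of $v_n/\bar v_n(0)$ converges in $C^1_{loc}$ to a positive solution $w$ of $\cL_1w=0$ with $\bar w=\cosh\gamma t$. A spherical harmonic coefficient of $w$ of degree $k\geq1$ is $O(\bar w)$. It is also a combination of $e^{\pm t\sqrt{\gamma^2+\mu_k}}$, so it vanishes. Hence $w=\cosh\gamma t$ and $H[v_n]/\bar v_n(0)^2\to-\gamma^2/2$.
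\end{proof}

By Lemmas~\ref{compact} and \ref{apriori}, the set of all bubbles is compact in $X$.

\begin{proposition}\label{decomp}
Let $v$ be a positive solution of \eqref{cyl} with $\inf v<\delta$ which is not a translate of a bubble. If $\delta$ is small, then $0<-H[v]\lesssim\delta^2$. There are centers $t_j$ and bubbles $V_j$, $j\in\bbz$, such that
\begin{equation}\label{envelope}
v(t,\theta)\lesssim e^{-\gamma_-\min_j|t-t_j|}
\end{equation}
and, uniformly in $v$ and $j$ as $\delta\to0$,
\begin{equation}\label{local}
d_j\to\infty,\qquad v(\cdot+t_j)-V_j\to0\quad\text{locally uniformly}.
\end{equation}
If $v$ is axial, the $V_j$ can be taken axial.
\end{proposition}
\begin{proof}
Call a component of $\{\bar v<\delta_0\}$ a neck. There is at least one neck if $\delta$ is small. On an unbounded neck, Lemma~\ref{apriori}$(1)$ would force $v\to0$ at one end, which Lemma~\ref{planes} excludes. So every neck is bounded and contains a minimum point of $\bar v$. By Lemma~\ref{apriori}, $H[v]=-\eta$ with $0<\eta\lesssim\delta^2$, and the minimum of $\bar v$ on \emph{every} neck is at most $2\sqrt\eta/\gamma$. Since $|\bar v'|\lesssim\bar v$, the lengths of all necks tend to infinity uniformly as $\delta\to0$.

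Take any sequence of such solutions with $\delta\to0$, each translated so that $0$ is an endpoint of a neck. A subsequence converges in $C^2_{loc}$ to a positive solution whose mean equals $\delta_0$ at $0$ and is at most $\delta_0$ on a half-line. By Lemmas~\ref{apriori}$(1)$ and \ref{planes}, the limit is a translate of a bubble $V$. The set $\{\bar V\geq\delta_0\}$ is an interval centered at $0$, of uniformly bounded length. It is not a single point, by Lemma~\ref{apriori}$(1)$, so $\bar V'\neq0$ at its endpoints.

It follows that, for small $\delta$, every neck is preceded and followed by another neck at a bounded distance. Let $t_j$ be the midpoints of the intervals between consecutive necks. The same compactness argument gives \eqref{local}, and axial solutions have axial limits. Finally, Lemma~\ref{apriori}$(1)$ and the maximum principle on each neck give \eqref{envelope}.
\end{proof}

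Theorem~\ref{thm2} is now a short step away.

\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thm2}:} Let $v$ be as in Proposition~\ref{decomp} and define $f_j$ by \eqref{pieces}. By \eqref{envelope}, \eqref{local} and \eqref{dom}, $\|f_j-V_j^p\|_Y\to0$ uniformly as $\delta\to0$. Hence $\|Gf_j-V_j\|_X\to0$, that is, $|Gf_j-V_j|\leq o(1)V_j$. Since $v=\tilde v$, \eqref{tilde} gives the first condition in the definition of a chain. Lemma~\ref{neck} gives the second.
\hfill$\Box$

\section{Non-radial bubbles with nonzero index}
We use the following objects in the two cases of Theorem~\ref{thm1}:
\[
\begin{array}{llll}
(A)\quad&\xi=\theta_N,&D=\{\theta_1>0\},&\mu_D=\mu_1;\\
(B)\quad&\xi=-\theta_N^2,\quad&D=\{\theta_1>0>\theta_N\},\quad&\mu_D=\mu_2.
\end{array}
\]
Let $X_\xi\subset X$ be the subspace of functions of $(t,\xi)$. In case $(A)$ it consists of all axial functions in $X$.

To remove the translations, fix an odd function $Z\in C_c^\infty(-1,1)$ with $tZ(t)\geq0$ and $\int Z^2=1$. Put $\zeta=-Z''+\gamma^2Z$ and
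\[
\Pi v=v-\langle v,Z\rangle Z,\qquad F_{\lambda,\kappa}(v)=\Pi G_\lambda(hv_+^p),\qquad F=F_{1,0}.
\]
By Lemma~\ref{green}, $F_{\lambda,\kappa}$ is a completely continuous family of $C^1$ maps of $X_\xi$. By Lemma~\ref{planes}, every bubble $V$ of \eqref{gen} satisfies
\begin{equation}\label{signs}
\langle\zeta,\partial_tV\rangle=\langle Z,phV^{p-1}\partial_tV\rangle<0,\qquad s\langle V(\cdot-s),Z\rangle>0\ \text{ for }s\neq0.
\end{equation}
We call $V$ \emph{nondegenerate} if $\partial_tV$ spans the kernel in $X_\xi$ of $L_V:=\cL_\lambda-phV^{p-1}$.

\begin{lemma}\label{fixed}
A bubble $V\in X_\xi$ of \eqref{gen} is a fixed point of $F_{\lambda,\kappa}$. For nearby parameters, every fixed point close to $V$ is a bubble. If $V$ is nondegenerate, then $I-F_{\lambda,\kappa}'(V)$ is invertible.
\end{lemma}
\begin{proof}
The first claim holds because $V$ is even. A nearby fixed point $v$ is positive and solves $\cL_\lambda v=hv^p-c\zeta$ for some $c\in\bbr$. Testing with $\partial_tv$ gives $c\langle\zeta,\partial_tv\rangle=0$. Now $\langle\zeta,\partial_tv\rangle=-\langle\zeta',v\rangle$ is negative by \eqref{signs} and continuity, so $c=0$. By Lemma~\ref{planes}, $v$ is a translate of a bubble. Since $\langle v,Z\rangle=0$, \eqref{signs} shows that the translation is trivial.

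If $\phi=F_{\lambda,\kappa}'(V)\phi$, then $L_V\phi=-c\zeta$ and $\langle\phi,Z\rangle=0$. Testing with $\partial_tV$ gives $c=0$, so $\phi$ is a multiple of $\partial_tV$. Since $\langle\partial_tV,Z\rangle<0$, we get $\phi=0$. The Fredholm alternative completes the proof.
\end{proof}

\begin{definition}
A \emph{letter} is a compact set $K\subset X_\xi$ of bubbles of \eqref{cyl} with two properties. It is relatively open among the bubbles in $X_\xi$, and the Leray-Schauder degree $\deg(I-F,O,0)$ is nonzero for small open neighborhoods $O$ of $K$. We call this degree the \emph{index} of $K$.
\end{definition}

We refer to \cite{GD} for the properties of the degree. By Lemma~\ref{fixed}, a nondegenerate bubble is a letter, of index $\pm1$.

The operator $-\partial_t^2+\gamma^2-p\Psi^{p-1}$ on $\bbr$ has the eigenfunctions $\Psi^{(p+1)/2}$ and $\Psi'$, with eigenvalues $-\Theta$ and $0$. Counting zeros shows that these are its two lowest eigenvalues. Expanding in spherical harmonics, we see that for $\kappa=0$,
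\begin{equation}\label{psi}
\Psi\text{ is nondegenerate unless }\Theta=\lambda\mu_k\text{ for some $k$, with $k$ even in case }(B).
\end{equation}

\begin{proposition}\label{letter}
Let $\Theta>\mu_D$, and in case $(A)$ let $a<b$. Then the set $K$ of non-radial bubbles of \eqref{cyl} in $X_\xi$ which are nondecreasing in $\xi$ is a letter, of index $\pm1$.
\end{proposition}
\begin{proof}
The rotation field $\Omega=\theta_1\partial_{\theta_N}-\theta_N\partial_{\theta_1}$ commutes with $\Delta_\theta$. The function $\Omega\xi$ is a spherical harmonic which is positive in $D$ and vanishes on $\partial D$. Thus $\mu_D$ is the first Dirichlet eigenvalue of $D$. For a bubble $V\in X_\xi$ of \eqref{gen}, we have $\Omega V=\partial_\xi V\,\Omega\xi\in H^1_0(\bbr\times D)$ and
\begin{equation}\label{omega}
L_V\Omega V=\kappa V^p\,\Omega\xi\geq0\quad\text{in }\bbr\times D.
\end{equation}
Let $e(V)$ be the bottom of the Dirichlet spectrum of $L_V$ on $\bbr\times D$. It depends continuously on $(\lambda,\kappa,V)$. If $e(V)<\gamma^2$, it is a simple eigenvalue. Its normalized positive eigenfunction $\varphi_V$ then also depends continuously on the data, and
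\begin{equation}\label{pair}
e(V)\int_{\bbr\times D}\varphi_V\,\Omega V=\kappa\int_{\bbr\times D}\varphi_VV^p\,\Omega\xi .
\end{equation}
If $\Omega V\equiv0$, then $\kappa=0$, $V=\Psi$ and $e(V)=\lambda\mu_D-\Theta$. For $\lambda\ge1$ define
\[
\cK_{\lambda,\kappa}=\{V\in X_\xi:\ V\text{ is a bubble of \eqref{gen}},\ \Omega V\geq0\text{ in }\bbr\times D,\ e(V)\geq0\}.
\]
By \eqref{pair} and $\Theta>\mu_D$, we have $\cK_{1,0}=K$.

\vskip0.08in
{\it Step 1. A priori bounds.} For $V\in\cK_{\lambda,\kappa}$, the function $\widehat V=\lambda^{-\frac1{p-1}}V(t/\sqrt\lambda,\theta)$ solves
\[
-\partial_t^2\widehat V-\Delta_\theta\widehat V+\lambda^{-1}\gamma^2\widehat V=h\widehat V^p .
\]
We claim that $\widehat V\lesssim1$, uniformly in $\lambda$ and $\kappa$. If not, rescale at the maximum points. In case $(A)$ we obtain a positive solution of $-\Delta w=w^p$ in $\bbr^N$, contrary to \cite{GS}. In case $(B)$ write $\theta_N=\sin y$, so that $\Delta_\theta=\partial_y^2-(N-2)\tan y\,\partial_y$. By monotonicity the maximum is at $t=y=0$, so the limit is a positive solution of $-\Delta w=w^p$ in $\bbr^2$. This is impossible for every $p$, since positive superharmonic functions in the plane are constant.

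Furthermore, $\max\widehat V\to0$ uniformly as $\lambda\to\infty$. Otherwise a limit would be a bounded positive solution of $-\partial_t^2w-\Delta_\theta w=hw^p$ in $\cC$, and $\bar w$ would be bounded and strictly concave on $\bbr$.

Choose $\lambda_0>\Theta/\mu_1$ so large that $pV^{p-1}<\lambda_0\mu_D$ for all $V\in\cK_{\lambda_0,0}$. Such a $V$ has $e(V)>0$, so $\Omega V\equiv0$ by \eqref{omega}. Hence $\cK_{\lambda_0,0}=\{\Psi\}$. By \eqref{psi} and Lemma~\ref{fixed}, this set has index $\pm1$ for $F_{\lambda_0,0}$.

\vskip0.08in
{\it Step 2. The homotopy.} For $0\leq s\leq1$ let $\lambda=1+s(\lambda_0-1)$ and $\kappa=s(1-s)$. This path avoids the bifurcation point $(\Theta/\mu_D,0)$. By Step 1 and Lemma~\ref{compact}, the set $\cK=\{(s,V):V\in\cK_{\lambda(s),\kappa(s)}\}$ is compact. We claim that it is relatively open in the fixed point set of the homotopy.

Let $(s_n,V_n)\to(s,V)\in\cK$ be fixed points. By Lemma~\ref{fixed}, $V_n$ is a bubble for large $n$. Whenever $e(V_n)>0$, testing \eqref{omega} with the negative part of $\Omega V_n$ gives $\Omega V_n\geq0$, so $(s_n,V_n)\in\cK$. This settles the case $e(V)>0$.

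If $e(V)=0$, then $\Omega V\not\equiv0$, by the choice of the path. Hence $\int\varphi_{V_n}\Omega V_n>0$ for large $n$. By \eqref{pair}, either $e(V_n)>0$, or $e(V_n)=\kappa(s_n)=0$. In the second case $\Omega V_n$ is a positive multiple of $\varphi_{V_n}$. In both cases $(s_n,V_n)\in\cK$, which proves the claim.

So $\cK$ has a bounded open neighborhood in $[0,1]\times X_\xi$ whose closure contains no other fixed point. By the general homotopy invariance of the degree, $K=\cK_{1,0}$ has the same index as $\cK_{\lambda_0,0}$.
\end{proof}

\section{Chains with a prescribed word}
\subsection{The gluing construction}

\begin{proposition}\label{glue}
Let $\{K_\alpha\}$ be a finite family of disjoint letters and let $\ve>0$. There is $\eta_0>0$ such that, for $0<\eta<\eta_0$ and every word $(\sigma_j)_{j\in\bbz}$, there is an $\ve$-chain $v=v(t,\xi)$ with $H[v]=-\eta$, $t_0=0$ and $V_j\in K_{\sigma_j}$. It can be taken periodic if the word is periodic.
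\end{proposition}
\begin{proof}
Let $O_\alpha$ be the open $\rho$-neighborhood of $K_\alpha$ in $X_\xi$. By \eqref{signs} and Lemma~\ref{fixed}, we can take $\rho$ so small that the fixed points of $F$ in $\overline{O_\alpha}$ form exactly $K_\alpha$, and
\begin{equation}\label{nbhd}
w\sim e^{-\gamma|t|},\qquad\langle\zeta',w\rangle\gtrsim1\qquad\text{for }w\in\overline{O_\alpha}.
\end{equation}
Since $F$ is compact, there is $c_0\in(0,1)$ with $\|w-F(w)\|_X\geq c_0$ on every $\partial O_\alpha$. Put
\[
\ell(w,w')=\frac1\gamma\log\big(A^+(w^p)A^-(w'^p)\big),
\]
and fix $M$ such that $|\ell(w,w')|\leq M-1$ for $w,w'\in\bigcup\overline{O_\alpha}$. Define $L$ by $\eta=2\gamma^2e^{-\gamma L}$.

\vskip0.08in
{\it Step 1. The map.} Consider sequences $z=(v_j,\ell_j)_{j\in\bbz}$ with $v_j\in\overline{O_{\sigma_j}}$ and $|\ell_j|\leq M$, with the norm $\sup_j\max\{\|v_j\|_X,|\ell_j|\}$. Given $z$, let
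\[
t_0=0,\qquad d_j=L+\ell_j,\qquad v=\sum_{j\in\bbz}v_j(\cdot-t_j),
\]
and define $f_j$ and $\tilde v$ by \eqref{pieces} and \eqref{tilde}. Set
\begin{align*}
\Phi_L(z)_j&=\Big(\Pi Gf_j,\ \frac1\gamma\log\frac{-e^{\gamma d_j}H[\tilde v](m_j)}{2\gamma^2}\Big),\\
\Phi_\infty(z)_j&=\big(F(v_j),\ \ell(v_j,v_{j+1})\big).
\end{align*}
Write $v(\cdot+t_j)=v_j+\varrho_j$. On the support of $f_j$,
\begin{equation}\label{tails}
|\varrho_j|\lesssim e^{-\gamma(L-|t|)}\lesssim e^{-\gamma|t|}.
\end{equation}
Hence $|f_j|\lesssim e^{-p\gamma|t|}$, and $f_j-v_j^p\to0$ locally uniformly as $L\to\infty$. By \eqref{dom} and Lemmas~\ref{green} and \ref{neck}, $\Phi_L$ is well defined for large $L$ and
\begin{equation}\label{close}
\|\Phi_L(z)-\Phi_\infty(z)\|\to0\quad\text{as }L\to\infty,\quad\text{uniformly in }z\text{ and }\sigma.
\end{equation}

\vskip0.08in
{\it Step 2. Fixed points are solutions.} Let $\Phi_L(z)=z$. The first components give $v=\tilde v-\sum c_jZ(\cdot-t_j)$ with $c_j=\langle Gf_j,Z\rangle$. Thus $v$ is a positive classical solution of
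\[
\cL_1v=v^p-\sum_{j\in\bbz}c_j\zeta(\cdot-t_j),
\]
and $v=\tilde v$ near $t=m_j$. The second components give $H[v](m_j)=-\eta$ for every $j$. Multiply the equation by $\partial_tv$ and integrate over $(m_{j-1},m_j)\times\bbs$. This gives
\[
0=H[v](m_j)-H[v](m_{j-1})=-c_j\langle\zeta',v_j+\varrho_j\rangle .
\]
By \eqref{nbhd} and \eqref{tails}, $c_j=0$ for large $L$. So $v$ solves \eqref{cyl} and $H[v]=-\eta$.

Choose $V_j\in K_{\sigma_j}$ with $\|v_j-V_j\|_X\leq\rho$. Then $|v_j-V_j|\lesssim\rho V_j$, and $\ell_j=\ell(V_j,V_{j+1})+O(\rho)+o(1)$ by \eqref{close}. Hence $v$ is an $\ve$-chain if $\rho$ is small and $L$ is large.

\vskip0.08in
{\it Step 3. Periodic words.} Let $\sigma$ have period $n$. Both maps preserve $n$-periodic sequences. They therefore define continuous compact maps from the closure of
\[
\mathcal{O}=\prod_{j=1}^n\big(O_{\sigma_j}\times(-M,M)\big)
\]
into $(X_\xi\times\bbr)^n$. At a point of $\partial\mathcal{O}$, either some $v_j\in\partial O_{\sigma_j}$ or some $|\ell_j|=M$. Hence $\|z-\Phi_\infty(z)\|\geq c_0$ on $\partial\mathcal{O}$. This remains true if the second components of $\Phi_\infty$ are multiplied by any number in $[0,1]$. By \eqref{close}, homotopy invariance and the product formula,
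\[
\deg(I-\Phi_L,\mathcal{O},0)=\prod_{j=1}^n\deg(I-F,O_{\sigma_j},0)\neq0
\]
for $L\geq L_0$, where $L_0$ depends neither on $n$ nor on $\sigma$. So $\Phi_L$ has a fixed point, and the corresponding solution is periodic.

\vskip0.08in
{\it Step 4. Arbitrary words.} Apply Step 3 to periodic words which agree with $\sigma$ for $|j|\leq n$. By Lemma~\ref{green}, the components of the fixed points lie in a fixed compact subset of $X_\xi\times\bbr$. Along a diagonal subsequence each component converges, and the solutions converge in $C^2_{loc}$. The limit is the required chain.
\end{proof}

\subsection{Recovering the word from the solution}
On uniformly bounded sets of functions, the distance $d(v,v')=\sup e^{-|t|}|v-v'|$ induces locally uniform convergence.

\begin{lemma}\label{match}
Given finitely many disjoint letters, there are $d_*,R>0$ such that the following holds for small $\ve$ and $\eta$. Let $v,v'$ be $\ve$-chains with $H=-\eta$, with centers $t_j,t_j'$ and words $\sigma,\sigma'$. Suppose that $d(v(\cdot+\tau),v'(\cdot+\tau))<d_*$ for all $\tau$ in an interval $J$. Then there is $i\in\bbz$ such that
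\[
|t'_{j+i}-t_j|<R\quad\text{and}\quad\sigma'_{j+i}=\sigma_j\qquad\text{whenever }t_j\in J.
\]
\end{lemma}
\begin{proof}
The translates of the elements of one letter, together with $0$, form a $d$-compact set which does not meet the other letters. So there are $d_*$ and $R$ such that $d(V,V'(\cdot-s))\geq3d_*$ for $V\in K_\alpha$ and $V'\in K_\beta$, unless $\alpha=\beta$ and $|s|<R$.

For small $\ve$ and $\eta$, all gaps exceed $2R$. Also, $v(\cdot+\tau)$ is within $d_*$ of $V_k(\cdot+\tau-t_k)$, where $t_k$ is a center nearest to $\tau$. The same holds for $v'$. Hence each center in $J$ of either chain is within $R$ of a center of the other chain which carries the same letter.

Suppose that $t_j,t_{j+1}\in J$ are matched with $t'_k,t'_l$. Then $l>k$. If $l>k+1$, the center $t'_{k+1}\in(t_j+R,t_{j+1}-R)$ would have no match. Therefore $l=k+1$.
\end{proof}

We can now prove the main theorem.

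\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thm1}:} Let $K_1$ be the letter of Proposition~\ref{letter}. In case $(A)$, let $K_0$ be its image under $\theta_N\mapsto-\theta_N$. This is a letter because the reflection commutes with $F$, and it is disjoint from $K_1$. In case $(B)$, let $K_0=\{\Psi\}$, which is a letter by \eqref{psi}. Proposition~\ref{glue} gives $(1)$.

For $(2)$, suppose that $T$ and $Q$ exist. We have $\sigma_j=1$ for infinitely many $j\geq0$. Along these $j$, a subsequence of $v_\sigma(\cdot+t_j)$ converges to an axial function $w$ with $w(t+T,\theta)=w(t,Q\theta)$. For small $\ve$ and $\eta$, $w$ is not radial, since it is $d$-close to the compact set $K_1$. For $N\geq3$, a continuous function on $\bbs$ with two different axes of rotational symmetry is constant. So $Qe_N=\pm e_N$, where $e_N$ is the north pole. Therefore $v_\sigma(t+2kT,\cdot)-v_\sigma(t,\cdot)\to0$ for each $k\geq1$. Choose $2kT>R$, and apply Lemma~\ref{match} to $v_\sigma$ and $v_\sigma(\cdot+2kT)$ on a half-line. We find $i\geq1$ with $\sigma_{j+i}=\sigma_j$ for all large $j$, a contradiction.

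For $(3)$, take the closure of the set of all translates of all $v_\sigma$. It is compact and invariant. It consists of solutions with $H=-\eta$ and $\sqrt\eta\lesssim v\lesssim1$. Take $2^n$ words with distinct blocks $(\sigma_0,\dots,\sigma_{n-1})$. By Lemma~\ref{match}, the orbits of any two of the corresponding solutions are at distance at least $d_*$ at some time in $[0,n(L+M)]$. Hence the entropy is at least $\frac{\log2}{L+M}$. Since $L=\gamma^{-1}|\log\eta|+O(1)$, this proves $(3)$.
\hfill$\Box$

\section{Optimality of the coding near the Felli-Schneider curve}
In this section $a<b$, and $X_\xi$ is the space of axial functions. We first count the bubbles.

\begin{lemma}\label{three}
Fix $p\in(1,\frac{N+2}{N-2})$. If $\Theta-\mu_1$ is positive and small, there are exactly three axial bubbles, and all of them are nondegenerate.
\end{lemma}
\begin{proof}
Rescaling $t$ and $v$, we may fix $\gamma$ so that $\Theta=\mu_1$, and study \eqref{gen} with $\kappa=0$ and $\lambda$ slightly less than $1$. By Lemmas~\ref{compact} and \ref{apriori} and by \eqref{del}, all bubbles tend to $\Psi$ in $X$ as $\lambda\to1$.

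Among axial functions which are even in $t$, let
\[
\mathcal{Y}=\{f:\cosh(\gamma_+t)f\in C^{0,\frac12}(\cC)\},\qquad\mathcal{X}=\bbr\Psi\oplus\{w:\cosh(\gamma_+t)w\in C^{2,\frac12}(\cC)\},
\]
with uniform H\"older norms. By Lemma~\ref{green} and Schauder estimates, $\cL_\lambda:\mathcal{X}\to\mathcal{Y}$ is an isomorphism, and the bubbles tend to $\Psi$ in $\mathcal{X}$ as well. The map $(v,\lambda)\mapsto\cL_\lambda v-\Psi^p(v/\Psi)^p$ is real analytic near $(\Psi,1)$, because $v/\Psi$ is close to $1$ in the Banach algebra $C^{0,\frac12}(\cC)$. Its derivative in $v$ at $(\Psi,1)$ is Fredholm of index zero. The kernel is spanned by $\phi=\theta_N\Psi^{(p+1)/2}$, and the range is $\phi^\perp$.

Since $\langle-\Delta_\theta\phi,\phi\rangle\neq0$, the Lyapunov-Schmidt reduction of \cite{CR} leads to an equation $s\,g(s,\lambda)=0$, where $s=\langle v,\phi\rangle$, $g(0,1)=0$ and $\partial_\lambda g(0,1)\neq0$. The function $g$ is analytic, and it is even in $s$ by the reflection $\theta_N\mapsto-\theta_N$. So the non-radial bubbles near $\Psi$ form a curve $\lambda=\lambda(s)$, with $\lambda(\cdot)$ even and analytic. By \eqref{del}, $\lambda(s)<1$ for $s\neq0$. By analyticity, $s\lambda'(s)<0$ for small $s\neq0$. Hence there are exactly two non-radial axial bubbles for $\lambda$ slightly less than $1$.

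At these bubbles $\partial_sg=-\lambda'\partial_\lambda g\neq0$, so $L_V$ has no axial kernel element which is even in $t$. On $\{t>0\}$, $-\partial_tV$ is a positive Dirichlet eigenfunction of $L_V$, so $\partial_tV$ spans the odd part of the kernel. Finally, $\Psi$ is nondegenerate by \eqref{psi}.
\end{proof}

\begin{proposition}\label{unique}
Suppose that all axial bubbles are nondegenerate. If $\delta$ is small, two solutions in $\mathcal{T}_{\eta,\delta}$ with the same bubbles $(V_j)_{j\in\bbz}$ in Proposition~\ref{decomp} are translates of each other.
\end{proposition}
\begin{proof}
By compactness there are finitely many axial bubbles, and each is a letter. We use the notation of Proposition~\ref{glue} for this family of letters. By Lemma~\ref{fixed}, we may take $\rho$ so small that
\begin{equation}\label{inv}
\|w-w'\|_X\lesssim\|w-w'-F(w)+F(w')\|_X\quad\text{for }w,w'\in\overline{O_\alpha}.
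\end{equation}

\vskip0.08in
{\it Step 1. Each solution comes from a fixed point of $\Phi_L$.} Fix a small $s_*>0$, and replace the centers of Proposition~\ref{decomp} by $t_j+s_j$ with $|s_j|\leq s_*$. As in the proof of Theorem~\ref{thm2}, $Gf_j=V_j(\cdot+s_j)+o(1)$ in $X$ as $\delta\to0$. The number $\langle Gf_j,Z\rangle$ depends continuously on $(s_{j-1},s_j,s_{j+1})$. By \eqref{signs}, it is positive for $s_j=-s_*$ and negative for $s_j=s_*$. Apply the Poincar\'e-Miranda theorem for $|j|\leq n$ and let $n\to\infty$ along a diagonal subsequence. We obtain centers for which $\langle Gf_j,Z\rangle=0$ for all $j$.

Translate the solution so that $t_0=0$. If $s_*$ and $\delta$ are small, then $z=(Gf_j,d_j-L)_{j\in\bbz}$ lies in the domain of $\Phi_L$, by Theorem~\ref{thm2}. It is a fixed point, because $v=\tilde v$ and $H[v]=-\eta$.

\vskip0.08in
{\it Step 2. The fixed point is unique.} Let $z,z'$ be fixed points for the same word, and let $\beta=\|z-z'\|$. We claim that, as $L\to\infty$,
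\begin{equation}\label{lip}
\|(\Phi_L-\Phi_\infty)(z)-(\Phi_L-\Phi_\infty)(z')\|\leq o(1)\beta .
\end{equation}
Denote by a dot the derivative along the segment from $z$ to $z'$. On this segment $|\partial_tv_i|\lesssim e^{-\gamma|t|}$, by Lemma~\ref{green}. Also $\|\dot v_i\|_X\leq\beta$ and $|\dot t_i-\dot t_j|\leq|i-j|\beta$. On the support of $f_j$ we therefore have, besides \eqref{tails},
\[
|\partial_t\varrho_j|\lesssim e^{-\gamma(L-|t|)},\qquad|\dot\varrho_j|\lesssim\beta e^{-\gamma(L-|t|)}.
\]
Thus $|\partial_tf_j|\lesssim e^{-p\gamma|t|}$ and $|\dot f_j|\lesssim\beta e^{-p\gamma|t|}$. Moreover, $\dot f_j-pv_j^{p-1}\dot v_j=o(1)\beta$ locally uniformly, and hence in $Y$ by \eqref{dom}. This proves \eqref{lip} for the first components. It also shows that the derivative of $A^\pm(f_j)-A^\pm(v_j^p)$ is $o(1)\beta$.

For the second components we use \eqref{jet}. The operators $G$ and $R^\pm$ are linear and commute with $\partial_t$. Hence $\dot r_j$ is given by \eqref{rj} with each $f_i$ replaced by
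\[
\dot f_i+(\dot m_j-\dot t_i)\partial_tf_i+\tfrac\gamma2\dot d_jf_i .
\]
This function has norm $O((1+|i-j|)\beta)$ in $Y$. By Lemma~\ref{green}, $|\dot r_j|+|\nabla\dot r_j|=o(1)\beta$ at $s=0$. So the derivative of the error term in Lemma~\ref{neck} is $o(1)\beta$, and \eqref{lip} follows.

By \eqref{inv} and \eqref{lip}, $\sup_j\|v_j-v_j'\|_X\leq o(1)\beta$. Since $\ell(\cdot,\cdot)$ is Lipschitz, \eqref{lip} then gives $\sup_j|\ell_j-\ell_j'|\leq o(1)\beta$. Hence $\beta=0$ for large $L$. Finally, $L$ is large when $\delta$ is small, because $\eta\lesssim\delta^2$.
\end{proof}

It remains to assemble the classification.

\vskip0.12in

\noindent\textbf{Proof of Theorem~\ref{thm3}:} By \eqref{del}, \eqref{psi} and Lemma~\ref{three}, there are exactly $m$ axial bubbles, all nondegenerate. By Proposition~\ref{decomp} and Theorem~\ref{thm2}, every element of $\mathcal{T}_{\eta,\delta}$ is a chain of these bubbles. By Lemma~\ref{match}, its word is well defined up to a shift. By Proposition~\ref{unique}, the word determines the solution up to a translation. Every word occurs, since the chains of Proposition~\ref{glue} satisfy $\inf v\lesssim\sqrt\eta$, and so $\inf v<\delta$ for small $\eta$.

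By uniqueness and compactness, each component of the fixed point of $\Phi_L$ depends continuously on $\sigma\in\{1,\dots,m\}^\bbz$. Shifting the word by one place translates the solution by $d_0(\sigma)\in[L-M,L+M]$. So $\mathcal{T}_{\eta,\delta}$ is compact, and its translation flow is a factor of the suspension of the full shift with roof function $d_0$. By Abramov's formula and the variational principle, the entropy is at most $\frac{\log m}{L-M}$. As in the proof of Theorem~\ref{thm1}$(3)$, it is at least $\frac{\log m}{L+M}$.
\hfill$\Box$

\begin{thebibliography}{99}
\bibitem{Ack}
N. Ackermann, A nonlinear superposition principle and multibump solutions of periodic Schr\"odinger equations. {\it J. Funct. Anal.,} {\bf234} (2006), 277--320.

\bibitem{ADKRWY}
J. H. Andrade, A. DelaTorre, T. K\"onig, J. Ratzkin, J. Wei, H. Yang, Classification of Delaunay-type singular solutions to higher-order fractional Yamabe equations. {\it Preprint,} arXiv:2612.27151.

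\bibitem{Ang}
S. Angenent, The shadowing lemma for elliptic PDE. In {\it Dynamics of Infinite Dimensional Systems,} Springer, Berlin, 1987, 7--22.

\bibitem{BV}
M.-F. Bidaut-V\'eron, L. V\'eron, Nonlinear elliptic equations on compact Riemannian manifolds and asymptotics of Emden equations. {\it Invent. Math.,} {\bf106} (1991), 489--539.

\bibitem{BR}
S. Bolotin, P. Rabinowitz, A variational construction of chaotic trajectories for a reversible Hamiltonian system. {\it J. Differential Equations,} {\bf148} (1998), 364--387.

\bibitem{CGS}
L. Caffarelli, B. Gidas, J. Spruck, Asymptotic symmetry and local behavior of semilinear elliptic equations with critical Sobolev growth. {\it Comm. Pure Appl. Math.,} {\bf42} (1989), 271--297.

\bibitem{CKN}
L. Caffarelli, R. Kohn, L. Nirenberg, First order interpolation inequalities with weights. {\it Compos. Math.,} {\bf53} (1984), 259--275.

\bibitem{CW}
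F. Catrina, Z.-Q. Wang, On the Caffarelli-Kohn-Nirenberg inequalities: sharp constants, existence (and nonexistence), and symmetry of extremal functions. {\it Comm. Pure Appl. Math.,} {\bf54} (2001), 229--258.

\bibitem{CC}
K. S. Chou, C. W. Chu, On the best constant for a weighted Sobolev-Hardy inequality. {\it J. London Math. Soc.,} {\bf48} (1993), 137--151.

\bibitem{CZR}
V. Coti Zelati, P. Rabinowitz, Homoclinic type solutions for a semilinear elliptic PDE on $\bbr^n$. {\it Comm. Pure Appl. Math.,} {\bf45} (1992), 1217--1269.

\bibitem{CR}
M. Crandall, P. Rabinowitz, Bifurcation from simple eigenvalues. {\it J. Funct. Anal.,} {\bf8} (1971), 321--340.

\bibitem{DSW}
B. Deng, L. Sun, J. Wei, Sharp quantitative estimates of Struwe's decomposition. arXiv:2103.15360.

\bibitem{DEL}
J. Dolbeault, M. J. Esteban, M. Loss, Rigidity versus symmetry breaking via nonlinear flows on cylinders and Euclidean spaces. {\it Invent. Math.,} {\bf206} (2016), 397--440.

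\bibitem{FS}
V. Felli, M. Schneider, Perturbation results of critical elliptic equations of Caffarelli-Kohn-Nirenberg type. {\it J. Differential Equations,} {\bf191} (2003), 121--142.

\bibitem{FG}
A. Figalli, F. Glaudo, On the sharp stability of critical points of the Sobolev inequality. {\it Arch. Rational Mech. Anal.,} {\bf237} (2020), 201--258.

\bibitem{FK}
R. L. Frank, T. K\"onig, Classification of positive singular solutions to a nonlinear biharmonic equation with critical exponent. {\it Anal. PDE,} {\bf12} (2019), 1101--1113.

\bibitem{FP}
R. L. Frank, J. W. Peteranderl, Degenerate stability of the Caffarelli-Kohn-Nirenberg inequality along the Felli-Schneider curve. {\it Calc. Var. PDEs,} {\bf63} (2024), article 44.

\bibitem{GNN}
B. Gidas, W.-M. Ni, L. Nirenberg, Symmetry and related properties via the maximum principle. {\it Comm. Math. Phys.,} {\bf68} (1979), 209--243.

\bibitem{GS}
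B. Gidas, J. Spruck, Global and local behavior of positive solutions of nonlinear elliptic equations. {\it Comm. Pure Appl. Math.,} {\bf34} (1981), 525--598.

\bibitem{GGN}
F. Gladiali, M. Grossi, S. Neves, Nonradial solutions for the H\'enon equation in $\bbr^N$. {\it Adv. Math.,} {\bf249} (2013), 1--36.

\bibitem{GD}
A. Granas, J. Dugundji, {\it Fixed Point Theory.} Springer, New York, 2003.

\bibitem{JLX}
Q. Jin, Y. Y. Li, H. Xu, Symmetry and asymmetry: the method of moving spheres. {\it Adv. Differential Equations,} {\bf13} (2008), 601--640.

\bibitem{JLX26}
T. Jin, Y. Liao, J. Xiong, Classification and asymptotics for the boundary Yamabe equation with an isolated singularity. {\it Preprint,} arXiv:2611.07636.

\bibitem{KMPS}
N. Korevaar, R. Mazzeo, F. Pacard, R. Schoen, Refined asymptotics for constant scalar curvature metrics with isolated singularities. {\it Invent. Math.,} {\bf135} (1999), 233--272.

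\bibitem{Le}
P. Le, Nonradial entire solutions of the critical H\'enon equation for every $\alpha>2$. {\it Preprint,} arXiv:2611.02420.

\bibitem{LW}
C.-S. Lin, Z.-Q. Wang, Symmetry of extremal functions for the Caffarelli-Kohn-Nirenberg inequalities. {\it Proc. Amer. Math. Soc.,} {\bf132} (2004), 1685--1691.

\bibitem{MW}
M. Musso, J. Wei, Nonradial solutions to critical elliptic equations of Caffarelli-Kohn-Nirenberg type. {\it Int. Math. Res. Not.,} {\bf2012} (2012), 4120--4162.

\bibitem{PQS}
P. Pol\'a\v{c}ik, P. Quittner, P. Souplet, Singularity and decay estimates in superlinear problems via Liouville-type theorems, I. {\it Duke Math. J.,} {\bf139} (2007), 555--579.

\bibitem{Sere}
\'E. S\'er\'e, Looking for the Bernoulli shift. {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire,} {\bf10} (1993), 561--590.

\bibitem{Struwe}
M. Struwe, A global compactness result for elliptic boundary value problems involving limiting nonlinearities. {\it Math. Z.,} {\bf187} (1984), 511--517.

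\bibitem{TS}
D. Turaev, L. Shilnikov, On Hamiltonian systems with homoclinic curves of a saddle. {\it Soviet Math. Dokl.,} {\bf39} (1989), 165--168.

\bibitem{WW}
J. Wei, Y. Wu, On the stability of the Caffarelli-Kohn-Nirenberg inequality. {\it Math. Ann.,} {\bf384} (2022), 1509--1546.
\end{thebibliography}
\end{document}
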